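# Sharp Schwarz lemmas and hyperbolicity criteria in calibrated geometry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Broder, Iliashenko and Madnick proved a Schwarz lemma for Smith maps and deduced that uniformly negative φ-sectional curvature implies hyperbolicity. We weaken three of their hypotheses and show that each improvement is sharp. First, we replace the φ-sectional curvature by a smaller invariant, which gives the optimal criterion in terms of the curvature tensors of calibrated planes. Second, in degree at least three we let the curvature decay, and find the critical rate with two sharp constants. Third, we replace the Ricci bound on the domain by an integral volume condition. We also characterize the hyperbolic convex domains for every constant-coefficient calibration.

## 1. Introduction

Let $(X,g_X,\phi)$ be a calibrated manifold, so that $\phi$ is a closed $k$-form of comass at most one, $k\ge2$. A *Smith map* is a smooth map $f:(\Sigma^k,g)\to X$ with
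$$f^*g_X=\lambda^2g,\qquad f^*\phi=\lambda^k\mathrm{vol}_\Sigma,\qquad \lambda\ge0 .$$
For a $\phi$-plane $\xi$, let $R^\xi$ be the restriction to $\xi$ of the curvature tensor of $X$. The *$\phi$-sectional curvature* is $\mathrm{Sec}^\phi(\xi)=\mathrm{Scal}(R^\xi)$.

For $0\ne v\in T_pX$, the *KR metric* $\mathcal K(v)$ is the infimum of $|v|/\lambda(0)$ over Smith maps from the Poincaré ball of curvature $-4$ with $f(0)=p$ and $v\in\operatorname{im}df_0$. The manifold is *$R_\phi$-hyperbolic* if locally $\mathcal K(v)\ge c|v|$ with $c>0$. It is *$\phi$-hyperbolic* if every Smith map $\mathbb R^k\to X$ is constant. The first property implies the second [BIM].

### Previous results

The main theorems of Broder, Iliashenko and Madnick [BIM] are the following.

* **(S)** If $\Sigma$ is complete with Ricci curvature bounded below, $\mathrm{Scal}_\Sigma\ge-S$ with $S\ge0$, and $\mathrm{Sec}^\phi\le-A<0$, then $\lambda^2\le S/A$.
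* **(H)** If $\mathrm{Sec}^\phi\le-A<0$, then $X$ is $R_\phi$-hyperbolic.

They also show that, for an *inner Möbius rigid* constant calibration, a Euclidean domain is $\phi$-hyperbolic exactly when it contains no affine $\phi$-plane.

Since then, Ikonen and Pim [IP] have proved that the hyperbolicity notions coincide for compact $X$. Iliashenko, Karigiannis and Madnick [IKM] have proved Royden and Kiernan theorems, a local derivative estimate, and the $R_\phi$-hyperbolicity of bounded Euclidean domains. These results do not weaken the curvature hypotheses of (S) or (H).

For holomorphic curves ($k=2$), Greene and Wu [GW] allow quadratic decay of the curvature, and Milnor [M] found the critical decay for surfaces. On the domain side, the a priori estimates of Pigola, Rigoli and Setti [PRS] treat the differential inequality behind (S) when $\liminf\rho^{-2}\log\mathrm{Vol}(B_\rho)<\infty$.

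### New results

Let $\mathcal R$ be the space of algebraic curvature tensors on $\mathbb R^k$. We identify a tensor with its form $R(x,y)=R(x,y,y,x)$. For a symmetric bilinear form $B$, put
$$I(x,y)=|x|^2|y|^2-\langle x,y\rangle^2,\qquad Q_B(x,y)=B(x,y)^2-B(x,x)B(y,y).$$
Let $\mathcal C$ be the cone of finite sums of tensors $Q_B$ with $\operatorname{tr}B=0$, and define
$$\kappa(R)=\max\{t: R-tI\in\mathcal C\}.$$
Call $F:\mathcal R\to\mathbb R$ *admissible* if it is $O(k)$-invariant and
$$F(sR+tI)=sF(R)+t\quad(s\ge0,\ t\in\mathbb R),\qquad F(R+Q)\ge F(R)\quad(Q\in\mathcal C).$$
Lemma 1 shows that $\kappa$ is the smallest admissible function, and that
$$\kappa(R)\ \le\ \frac{\mathrm{Ric}_{\min}(R)}{k-1}\ \le\ \frac{\mathrm{Scal}(R)}{k(k-1)}. \tag{1}$$
Here $\mathrm{Ric}_{\min}$ is the least Ricci eigenvalue. The outer terms agree only when $R$ has constant curvature. For $k=3$ we have $6\kappa=\mathrm{Scal}-\sqrt6\,|\mathrm{Ric}^\circ|$, where $\mathrm{Ric}^\circ$ is the trace-free Ricci tensor.

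**Theorem A (the optimal curvature).**

(a) *Let $F$ be admissible, and let $\Sigma$ be complete with sectional curvature bounded below. Suppose $F(R^\Sigma)\ge-b$ with $b\ge0$, and $F(R^\xi)\le-a<0$ for all $\phi$-planes. Then every Smith map $\Sigma\to X$ satisfies $\lambda^2\le b/a$. In particular,*
$$\kappa(R^\xi)\le-a\ \text{ for all }\phi\text{-planes}\quad\Longrightarrow\quad \mathcal K(v)\ge\tfrac12\sqrt a\,|v| .$$

(b) *For every $R\in\mathcal R$ there is a complete calibrated manifold that has $\phi$-planes, all with $R^\xi\cong R$, and has the following property. If $\kappa(R)=-a<0$, then $\mathcal K(v)=\frac12\sqrt a\,|v|$ on every $\phi$-plane. If $\kappa(R)\ge0$, the manifold is compact and not $\phi$-hyperbolic.*

Thus, for a compact $O(k)$-invariant set $\mathcal S\subset\mathcal R$, the condition "$R^\xi\in\mathcal S$ for all $\phi$-planes" forces hyperbolicity **if and only if** $\kappa<0$ on $\mathcal S$. This optimality is over all calibrated manifolds of degree $k$, not for each fixed calibration.

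By (1), it suffices that each $\phi$-plane contain *one* direction in which $\mathrm{Ric}(R^\xi)$ is uniformly negative. This can happen when $\mathrm{Sec}^\phi>0$. It also happens for the special Lagrangian calibration on some Calabi–Yau manifolds, where the hypothesis of (H) never holds (§3).

For $t>1$ put
$$h_\beta(t)=\frac{(k-1)(k-2)}{t^2}+\frac{2(k-1)^2\beta}{t^2\log t}.$$

**Theorem B (the critical decay).** *Let $k\ge3$, let $X$ be complete with $\mathrm{Sec}^\phi<0$, and let $d$ be the distance from a fixed point.*

(a) *If $\mathrm{Sec}^\phi\le-h_\beta(d)$ outside a compact set for some $\beta>1$, then $\mathcal K(v)\ge c(1+d)^{-N}|v|$ for some $c,N>0$. In particular, $X$ is $R_\phi$-hyperbolic.*

(b) *If $\mathrm{Sec}^\phi\le-A/d^2$ outside a compact set for some $A>(k-1)(k-2)$, one can take $N=1$.*

(c) *For $\beta=1$, and hence for $A=(k-1)(k-2)$, $X$ need not even be $\phi$-hyperbolic.*

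Setting $k=2$ in $h_1$ gives Milnor's threshold for surfaces. The leading term appears only in higher degree.

**Theorem C (the critical growth of the domain).**

(a) *In (S), the Ricci bound can be replaced by the following condition on balls with a fixed centre:*
$$\int_1^\infty\frac{\rho\,d\rho}{\log(e+\mathrm{Vol}\,B_\rho)}=\infty. \tag{2}$$

(b) *For every $k\ge3$ and $\varepsilon>0$, there are a complete scalar-flat $\Sigma^k$ with $\log\mathrm{Vol}\,B_\rho=O(\rho^2\log^{1+\varepsilon}\rho)$, a complete $X$ with $\mathrm{Sec}^\phi\le-A<0$, and a nonconstant Smith map $\Sigma\to X$.*

Condition (2) is Grigor'yan's condition for stochastic completeness [G]. It allows $\log\mathrm{Vol}\,B_\rho\sim\rho^2\log\rho$, whereas a Ricci lower bound forces $\log\mathrm{Vol}\,B_\rho=O(\rho)$. It is also strictly weaker than the condition of [PRS].

**Theorem D (convex domains).** *Let $\phi$ be any constant-coefficient calibration on $\mathbb R^n$. For a convex domain, the following are equivalent: it is $R_\phi$-hyperbolic; it is $\phi$-hyperbolic; it contains no affine $\phi$-plane.*

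This includes the special Lagrangian, associative and Cayley calibrations, which the rigidity hypothesis of [BIM] excludes. The Kähler case is Barth's theorem [Ba]; see [DF] for conformal harmonic discs.

The upper bounds on $\lambda$ use only that $f$ is $C^1$, is weakly conformal, and is a smooth minimal immersion on $\{\lambda>0\}$. They therefore also hold for smooth weakly conformal $k$-harmonic maps, with the curvature hypotheses imposed on the tangent planes of $f$.

## 2. Preliminaries

For a symmetric form $P$, define
$$(P\wedge g)(x,y)=P(x,x)|y|^2+P(y,y)|x|^2-2P(x,y)\langle x,y\rangle .$$
In particular $g\wedge g=2I$.

**Lemma 1.** *If $P\ge0$, then $P\wedge g\in\mathcal C$. The function $\kappa$ is well defined and is the smallest admissible function. Inequality (1), its equality case, and the formula for $k=3$ hold.*

*Proof.* For $B=e^i\otimes e^j+e^j\otimes e^i$ with $i\ne j$, we have $Q_B=(x_iy_j-x_jy_i)^2$. In an eigenbasis of $P$,
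$$P\wedge g=\sum_{i<j}(p_i+p_j)(x_iy_j-x_jy_i)^2 .$$
This proves the first assertion.

For trace-free $B$, contraction gives $\mathrm{Ric}(Q_B)=B^2$ and $\mathrm{Scal}(Q_B)=|B|^2$. Thus $\mathcal C$ is the cone over a compact convex subset of $\{\mathrm{Scal}=1\}$, so it is closed.

A tensor orthogonal to $\mathcal C$ has all sectional curvatures zero, by the first computation in arbitrary orthonormal bases. Hence $\mathcal C$ has nonempty interior. Averaging an interior point over $O(k)$ shows that $I$ is an interior point. So $\kappa$ is finite and the maximum is attained. Its admissibility follows from the definition.

Write $R=\kappa(R)I+Q$ with $Q\in\mathcal C$. Then $F(R)\ge\kappa(R)$ for every admissible $F$. Since $\mathrm{Ric}\ge0$ on $\mathcal C$, the other two functions in (1) are admissible, and (1) follows. Equality of its outer terms means $\mathrm{Scal}(Q)=0$, that is, $Q=0$.

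For $k=3$, the Ricci tensor determines $R$, and
$$\Big(\sum b_i^2\Big)^2-2\sum b_i^4=(b_1+b_2+b_3)(-b_1+b_2+b_3)(b_1-b_2+b_3)(b_1+b_2-b_3).$$
A symmetric $3\times3$ matrix with $\operatorname{tr}P=\sqrt2|P|$ is nonnegative. The identity shows that these matrices are exactly the squares of trace-free symmetric matrices. Therefore $\mathcal C$ is the round cone
$$\{\mathrm{Scal}\ge\sqrt2\,|\mathrm{Ric}|\}=\{\mathrm{Scal}\ge\sqrt6\,|\mathrm{Ric}^\circ|\},$$
which gives the formula. ∎

On $\{\lambda>0\}$, a Smith map is a minimal isometric immersion of $\hat g=\lambda^2g$. The Gauss equation reads
$$R^\xi=\hat R+\sum_\alpha Q_{B_\alpha}\in\hat R+\mathcal C, \tag{3}$$
where $\xi=\operatorname{im}df$ and the $B_\alpha$ are the components of the second fundamental form. In particular, $\mathrm{Scal}_{\hat g}\le\mathrm{Sec}^\phi(\xi)$.

With $\psi=1/\lambda$, the conformal change formula in corresponding orthonormal frames is
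$$\hat R=\psi^2R^\Sigma+\psi\,(\mathrm{Hess}\,\psi)\wedge g-|\nabla\psi|^2I. \tag{4}$$
Put $m=(k-2)/2$. The trace of (4) is
$$2(k-1)\big(\Delta\log\lambda+m|\nabla\log\lambda|^2\big)=\mathrm{Scal}_\Sigma-\lambda^2\mathrm{Scal}_{\hat g}.$$
Hence, for $s>0$ with $s\ge m$,
$$\Delta\lambda^s\ge\frac{s}{2(k-1)}\big(\mathrm{Scal}_\Sigma-\lambda^2\mathrm{Scal}_{\hat g}\big)\lambda^s\quad\text{on }\{\lambda>0\}. \tag{5}$$

Finally, let $u=(\lambda^s-c)_+$ with $c>0$, and let $\eta$ be Lipschitz with compact support. The function $u$ is locally Lipschitz and supported in $\{\lambda>0\}$. Integration by parts gives
$$\int\eta^2u\,\Delta\lambda^s=\int|\nabla\eta|^2u^2-\int|\nabla(\eta u)|^2. \tag{6}$$

## 3. Proof of Theorem A

**(a)** We use Omori's maximum principle [O]. Let $\psi$ be smooth and bounded below on a complete manifold with sectional curvature bounded below. Then there are points $x_j$ and numbers $\epsilon_j\downarrow0$ with
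$$\psi(x_j)\to\inf\psi,\qquad|\nabla\psi(x_j)|\le\epsilon_j,\qquad\mathrm{Hess}\,\psi(x_j)\ge-\epsilon_jg .$$

Suppose $f$ is nonconstant, and fix $0<\lambda_0<\sup\lambda$. Choose a smooth, positive, nonincreasing function $\Psi$ on $[0,\infty)$ that is constant near $0$ and equals $1/t$ for $t\ge\lambda_0$. Apply the principle to $\psi=\Psi(\lambda)$. Then $\inf\psi=1/\sup\lambda$, and for large $j$ we have $\psi=1/\lambda$ near $x_j$.

Lemma 1 gives $(\mathrm{Hess}\,\psi+\epsilon_jg)\wedge g\in\mathcal C$ at $x_j$. By (3) and (4),
$$R^\xi\in\psi^2R^\Sigma-(2\epsilon_j\psi+|\nabla\psi|^2)I+\mathcal C\quad\text{at }x_j .$$
Applying $F$ gives
$$-a\ge-b\,\psi(x_j)^2-2\epsilon_j\psi(x_j)-\epsilon_j^2 .$$
In the limit $a\le b(\inf\psi)^2$, so $\sup\lambda^2\le b/a$. The bound on $\mathcal K$ is the case $F=\kappa$, $R^\Sigma=-4I$.

**(b)** Put $t=\min(\kappa(R),0)$, and write $R=tI+\sum_{\alpha=1}^NQ_{B_\alpha}$ with trace-free $B_\alpha$.

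Realize the simply connected space form $M^k$ of curvature $t$ as a Lie group with a left-invariant metric. It is either $\mathbb R^k$ or the group of translations and dilations of $\mathbb R^{k-1}$. Extend the $B_\alpha$ to left-invariant symmetric endomorphisms. On $X=M\times(\mathbb R/2\pi\mathbb Z)^N$ set
$$g_X=e^{2\chi(y)}\Big\langle\exp\Big(-2\sum_\alpha\sin y_\alpha\,B_\alpha\Big)\cdot,\cdot\Big\rangle_M+\sum_\alpha dy_\alpha^2,\qquad\chi=\sum_\alpha(1-\cos y_\alpha).$$
This metric is uniformly equivalent to the product metric, so it is complete.

Let $\phi$ be the pullback of $\mathrm{vol}_M$. It is closed. The exponential has determinant one, so $\phi$ has pointwise comass $e^{-k\chi}$. Its calibrated planes are exactly the tangent planes of $M\times\{0\}$. That submanifold has curvature $tI$ and second fundamental form $(B_\alpha)$, so $R^\xi\cong R$ by (3).

If $t=-a<0$, the homotheties from the Poincaré ball onto $M\times\{0\}$ are Smith maps with $\lambda^2=4/a$. They attain the bound in (a). If $t=0$, divide by a lattice in $M=\mathbb R^k$. The quotient is compact and receives a nonconstant Smith map from $\mathbb R^k$. ∎

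If comass exactly one is required at every point, take $\chi=0$ and restrict $y$ to a small ball. The same Smith maps exist, and all $R^\xi$ are as close to $R$ as desired.

**Example 1.** Let $X=\mathbb H^2\times Y^{k-2}$ with $Y$ any oriented Riemannian manifold, and let $\phi=\mathrm{vol}_X$. Then $\kappa\le-1/(k-1)$. For $k\ge4$, taking $Y$ to be a small sphere makes $\mathrm{Sec}^\phi$ positive and arbitrarily large.

**Example 2.** On a Calabi–Yau manifold of complex dimension $k$, average $\mathrm{Sec}^\phi$ over the special Lagrangian planes at a point. This is an $SU(k)$-invariant linear function of the Kähler curvature tensor. By Schur's lemma it is a multiple of the scalar curvature, hence zero. So (H) never applies.

Now take Calabi's $U(k)$-invariant Ricci-flat metric on the canonical bundle of $\mathbb{CP}^{k-1}$ [C], with $k\ge3$. The zero section $Z$ is the fixed set of the fibre rotations, so it is totally geodesic. Normalize its Fubini–Study metric to have holomorphic sectional curvature $4$.

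For a unit vector $e\in TZ$, the Jacobi operator of $e$ commutes with the fibre rotations. It therefore acts on the normal plane by a scalar $x$. Ricci-flatness gives $4+2(k-2)+2x=0$, so $x=-k$.

A Lagrangian plane $\xi$ at a point of $Z$ contains a unit vector $e\in TZ$, because $k\ge3$. Complete it to an orthonormal basis $e,y_2,\dots,y_k$ of $\xi$. This is a unitary basis, so the components normal to $Z$ satisfy $\sum|y_i^\perp|^2=1$. Therefore
$$\mathrm{Ric}(R^\xi)(e,e)=\sum_{i=2}^k\big(1-(k+1)|y_i^\perp|^2\big)=-2 .$$
By (1) and compactness, Theorem A applies to a neighbourhood of $Z$.

## 4. Proof of Theorem B

Let $f$ be a Smith map from the unit ball with $\lambda(0)>0$. We use the Euclidean metric on the ball, which does not change $\lambda(0)$. Write $B_t$ and $S_t$ for the ball and sphere of radius $t$ about $0$.

Let $h=h_\beta$ in case (a), and $h(t)=A/t^2$ in case (b). The function $h$ decreases to zero, and the $\phi$-planes over a compact set form a compact set. So for every sufficiently large $t_0\ge3$ we have $\mathrm{Sec}^\phi\le-h(t_0+d)$ on all of $X$. Put
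$$r=t_0+d\circ f,\qquad r_0=r(0),\qquad L=\log r,\qquad\theta=\frac{k-2}k .$$
The function $r$ is locally Lipschitz, with $|\nabla r|\le\lambda$ almost everywhere. Below, $c$, $C$ and $N_i$ are positive constants depending only on $k$ and on $\beta$ or $A$.

Combine (5) for $s=m$, identity (6) for $u=(\lambda^m-\epsilon)_+$, and the Euclidean Sobolev inequality. Letting $\epsilon\to0$ gives, for every compactly supported Lipschitz function $\Phi$,
$$c\Big(\int|\Phi|^{2/\theta}\lambda^k\Big)^{\theta}+\frac m{2(k-1)}\int h(r)\,\Phi^2\lambda^k\ \le\ \int|\nabla\Phi|^2\lambda^{k-2}. \tag{7}$$

**(a) Step 1: an energy bound.** We use a weight in the manner of Agmon. Set
$$G=r^{-m}L^{-(k-1)/2},\qquad\mu=\frac\lambda{rL},\qquad\gamma=\frac{(k-1)(\beta-1)}{2m}>0 .$$
For a cutoff function $\eta$,
$$|\nabla(\eta G)|^2\le\Big(1+\frac\gamma L\Big)\Big(m+\frac{k-1}{2L}\Big)^2\frac{\lambda^2}{r^2}\,\eta^2G^2+\Big(1+\frac L\gamma\Big)G^2|\nabla\eta|^2 .$$
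We have $\frac m{2(k-1)}r^2h_\beta(r)=m^2+m(k-1)\beta/L$, and
$$m^2+\frac{m(k-1)\beta}L-\Big(1+\frac\gamma L\Big)\Big(m+\frac{k-1}{2L}\Big)^2=\frac{m^2\gamma}L+O(L^{-2}).$$
Increase $t_0$ so that this is at least $m^2\gamma/(2L)$. Note that
$$\frac{G^2\lambda^k}{r^2L}=\mu^k,\qquad LG^2\lambda^{k-2}=\mu^{k-2}.$$
Thus (7) with $\Phi=\eta G$ gives $\int\eta^2\mu^k\le C\int|\nabla\eta|^2\mu^{k-2}$. Taking $\eta=\zeta^{k/2}$ and applying Hölder's inequality gives $\int\zeta^k\mu^k\le C\int|\nabla\zeta|^k$. Logarithmic cutoffs now yield
$$\int_{B_s}\mu^k\le C\Big(\log\frac1s\Big)^{1-k},\qquad0<s\le\tfrac12 . \tag{8}$$

**Step 2: a lower volume bound.** Fix $t<1$ and put $V(\tau)=\int_{B_t\cap\{r<\tau\}}\lambda^k$. We claim that
$$V(\tau)\ge c\tau^k\qquad\text{whenever }2r_0<\tau\le\min_{S_t}r . \tag{9}$$
This is the usual derivation of volume growth from a Sobolev inequality. Let $\tau_j=\frac\tau2(1+2^{-j})$ and $a_j=\tau^{-k}V(\tau_j)$. The function
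$$\Phi=\min\{1,(\tau_j-r)_+/(\tau_j-\tau_{j+1})\}$$
on $B_t$ vanishes on $S_t$. Extend it by zero and insert it in (7). This gives $a_j\ge c\,4^{-j}a_{j+1}^\theta$. Iterating,
$$a_0\ge a_J^{\theta^J}\prod_{j<J}(c\,4^{-j})^{\theta^j}.$$
The product converges to a positive constant. Also $a_J\ge\tau^{-k}V(\tau/2)>0$, since $r_0<\tau/2$ and $\lambda(0)>0$. Letting $J\to\infty$ proves (9).

If $\min_{S_t}r\ge r_0^3$, then Fubini's theorem and (9) give
$$\int_{B_t}\mu^k=-\int_1^\infty V(\tau)\,\frac d{d\tau}(\tau\log\tau)^{-k}\,d\tau\ \ge\ c\int_{r_0^2}^{r_0^3}\frac{d\tau}{\tau\log^k\tau}\ \ge\ c(\log r_0)^{1-k}.$$
Take $s=r_0^{-N_1}$ with $N_1$ large. Comparison with (8) shows that
$$\min_{S_t}r<r_0^3\qquad\text{for all }t\le s. \tag{10}$$

**Step 3: the pointwise bound.** For Lipschitz $u$ and almost every $t$, Morrey's inequality on the $(k-1)$-sphere gives
$$(\operatorname{osc}_{S_t}u)^k\le Ct\int_{S_t}|\nabla u|^k .$$
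Since $|\nabla\log L|\le\mu$, (8) provides $t\in(s/2,s)$ with $\operatorname{osc}_{S_t}\log L\le C$. By (10), $r\le r_1:=r_0^{N_2}$ on this sphere.

Apply (7) to $\Phi=\min\{1,(r-r_1)_+/r_1\}$ on $B_t$, extended by zero. Together with (8), this gives
$$\Big(\int_{B_t\cap\{r\ge2r_1\}}\lambda^k\Big)^\theta\le Cr_1^{-2}V(2r_1),\qquad V(2r_1)\le C(r_1\log r_1)^k. \tag{11}$$
Hence $\int_{B_t}\lambda^k\le r_0^{N_3}$.

The continuous function $\lambda^k\ge0$ is subharmonic where it is positive, by (5), and so it is subharmonic everywhere. The mean value inequality on $B_t$ gives $\lambda(0)\le r_0^N$. This proves (a).

**(b)** Take $G=r^{-m}$ and $\mu=\lambda/r$. Since $mA/(2(k-1))>m^2$, we can use
$$|\nabla(\eta G)|^2\le(1+\epsilon)\eta^2|\nabla G|^2+(1+\epsilon^{-1})G^2|\nabla\eta|^2$$
with a small fixed $\epsilon$. This gives (8) for the new $\mu$.

If $\min_{S_t}r\ge3r_0$, then (9) gives $\int_{B_t}\mu^k\ge(3r_0)^{-k}V(3r_0)\ge c$. So there is $s=s(k,A)$ such that $\min_{S_t}r<3r_0$ for all $t\le s$.

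Now $|\nabla\log r|\le\mu$, so Step 3 applies with $r_1=Cr_0$ and $V(2r_1)\le Cr_0^k$. The first inequality in (11) gives $\int_{B_t}\lambda^k\le Cr_0^k$. Hence $\lambda(0)\le Cr_0$.

**(c)** Let $X=\mathbb R\times T^{k-1}$ carry the complete metric $ds^2+a(s)^2g_{\rm flat}$, where
$$a(s)=\sqrt{s^2+4}\,\log\sqrt{s^2+4},$$
and let $\phi=\mathrm{vol}_X$. Since $a>0$ and $a''>0$,
$$-\mathrm{Sec}^\phi=2(k-1)\frac{a''}a+(k-1)(k-2)\frac{a'^2}{a^2}>0 .$$
As $|s|\to\infty$, this equals
$$h_1(|s|)+\frac{(k-1)(k-2)}{s^2\log^2|s|}+O(s^{-4}).$$
For a base point in $\{s=0\}$ we have $d\ge|s|$. Therefore $\mathrm{Sec}^\phi\le-h_1(d)$ outside a compact set.

The coordinate $x=\int_0^sds/a$ ranges over all of $\mathbb R$, and the metric is $a^2(dx^2+g_{\rm flat})$. So the universal covering is a nonconstant Smith map $\mathbb R^k\to X$. ∎

## 5. Proof of Theorem C

By (3), part (a) follows from an intrinsic statement.

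**Proposition 2.** *Let $(\Sigma^k,g)$ be complete and satisfy (2), with $\mathrm{Scal}_g\ge-S$ and $S\ge0$. Let $\lambda\ge0$ be continuous, and smooth where positive. If $\mathrm{Scal}(\lambda^2g)\le-A<0$ on $\{\lambda>0\}$, then $\lambda^2\le S/A$.*

*Proof.* Fix $\lambda_0>\sqrt{S/A}$. Put $u=(\lambda^k-\lambda_0^k)_+$ and $V(\rho)=\mathrm{Vol}\,B_\rho$. By (5), there is $\delta>0$ such that
$$\Delta u\ge\delta u^{1+2/k}\quad\text{on }\{u>0\}.$$
We must show that $u=0$.

For $\rho\ge1$, take a cutoff $\zeta$ that equals $1$ on $B_\rho$, vanishes outside $B_{2\rho}$, and has $|\nabla\zeta|\le1$. Put $Z=\zeta^{2k}u^2$. Identity (6) with $\eta=\zeta^{k+1}$ gives $\int Z^{1+1/k}\le C\int Z$. By Hölder's inequality,
$$\int_{B_\rho}u^2\le\int Z\le CV(2\rho). \tag{12}$$

Let $y(t)=(2\delta t/k)^{-k/2}$, so that $y'=-\delta y^{1+2/k}$. Define $W(x,t)=(u(x)-y(t))_+$ for $t>0$, and $W(\cdot,0)=0$. On each compact set, $W$ vanishes for small $t$. Where $W>0$,
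$$\partial_tW=\delta y^{1+2/k}\le\Delta u .$$
So (6) gives $\int\Phi^2W\,\partial_tW\le\int|\nabla\Phi|^2W^2$ for every compactly supported Lipschitz $\Phi$.

We now follow Grigor'yan's uniqueness argument for the heat equation [G]. Fix $0\le t'<t''$ and put
$$q(x,t)=-\frac{\operatorname{dist}(x,B_\rho)^2}{4(2t''-t'-t)},\qquad t'\le t\le t''.$$
Then $\partial_tq+|\nabla q|^2\le0$. Let $\eta$ equal $1$ on $B_{2\rho}$ and vanish outside $B_{4\rho}$, with $|\nabla\eta|\le1/(2\rho)$. Taking $\Phi=\eta e^{q/2}$ gives
$$\frac d{dt}\int\eta^2e^qW^2\le4\int|\nabla\eta|^2e^qW^2\le C\rho^{-2}\exp\Big(-\frac{\rho^2}{8(t''-t')}\Big)V(8\rho),$$
where we used $W\le u$ and (12).

Put $T(\rho)=\rho^2/\big(8\log(e+V(8\rho))\big)$. Whenever $t''-t'\le T(\rho)$, integration gives
$$\int_{B_\rho}W(\cdot,t'')^2\le\int_{B_{4\rho}}W(\cdot,t')^2+C\,\frac{t''-t'}{\rho^2}. \tag{13}$$

Condition (2) implies $\sum_jT(4^j\rho)=\infty$. Starting from any $t>0$, apply (13) with the radii $\rho,4\rho,16\rho,\dots$, going back in time by the largest permitted step. We reach time $0$ after finitely many steps, and so
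$$\int_{B_\rho}W(\cdot,t)^2\le Ct/\rho^2 .$$
Letting $\rho\to\infty$ gives $u\le y(t)$. Letting $t\to\infty$ gives $u=0$. ∎

**Proof of (b).** The construction is suggested by the different capacity conditions in the negative and scalar-flat singular Yamabe problems [L, K]. Implied constants below do not depend on $j$.

On the round sphere $(S^k,g_0)$, the conformal Laplacian $\mathcal L=-\Delta+m(m+1)$ has Green's function $\mathcal G(x,y)\asymp\operatorname{dist}(x,y)^{-2m}$. Put $p=1+2/m$. The metric $w^{2/m}g_0$ has scalar curvature $\frac{4(k-1)}{k-2}w^{-p}\mathcal Lw$.

Set
$$t_j=(j+j_0)^{-1/2}\log^{-(1+\varepsilon)/2}(j+j_0),\qquad M_j=2^{-kj},\qquad\ell_j=c_0M_j^{1/m}/t_j .$$
Then $\sum t_j=\infty$ and $\sum t_j^2<\infty$. Since $k/m>2$, we can choose $j_0$ so that $2^{-k/m}\le\ell_{j+1}/\ell_j\le1/4$ for all $j\ge0$.

Take $c_0$ small. In a coordinate chart, start with a cube of side $\ell_0$. Repeatedly replace each cube of side $\ell_j$ by its $2^k$ corner cubes of side $\ell_{j+1}$. Let $\Lambda$ be the resulting Cantor set, and let $\sigma$ be the measure giving mass $M_j$ to each cube of generation $j$. Define
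$$\Sigma=S^k\setminus\Lambda,\qquad w(x)=\int\mathcal G(x,y)\,d\sigma(y),\qquad g=w^{2/m}g_0 .$$
The metric $g$ is scalar-flat.

*Completeness and volume.* Let $E_j=\{\ell_{j+1}<\operatorname{dist}(\cdot,\Lambda)\le\ell_j\}$. A ball of radius comparable to $\ell_i$ has $\sigma$-measure $\lesssim M_i$. Each point of $E_j$ is within distance $\ell_j$ of a cube of generation $j$. Hence
$$M_j\ell_j^{-2m}\lesssim w\lesssim\sum_{i\le j}M_i\ell_i^{-2m}\quad\text{on }E_j .$$
The terms $M_i\ell_i^{-2m}\asymp2^{ki}t_i^{2m}$ grow geometrically. Therefore
$$w^{1/m}\asymp t_j/\ell_j,\qquad w^p\asymp t_j^2M_j\ell_j^{-k}\qquad\text{on }E_j. \tag{14}$$

A curve crossing $E_j$ has $g$-length $\gtrsim t_j$, so $g$ is complete. The $g$-volume of $E_j$ is $\lesssim2^{kj}t_j^k$. A ball of large radius $\rho$ about a fixed point meets $E_j$ only if $\sum_{i<j}t_i\lesssim\rho$, which forces $j\lesssim\rho^2\log^{1+\varepsilon}\rho$. This gives the stated volume growth.

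*The target.* By (14),
$$w^p(x)\,1_{E_j}(x)\lesssim t_j^2\,\ell_j^{-k}\,\sigma(B(x,C\ell_j)).$$
The kernel satisfies $\ell^{-k}\int_{B(y,C\ell)}\mathcal G(z,x)\,dx\lesssim\mathcal G(z,y)$. To see this, treat the cases $\operatorname{dist}(z,y)\le2C\ell$ and $\operatorname{dist}(z,y)>2C\ell$ separately. Fubini's theorem then gives
$$\int_{E_j}\mathcal G(z,x)\,w^p(x)\,dx\lesssim t_j^2\,w(z).$$
On $\Sigma\setminus\bigcup E_j$ the function $w$ is bounded above, and it is bounded below by a positive constant on $\Sigma$. Since $\sum t_j^2<\infty$,
$$P(z):=\int_\Sigma\mathcal G(z,x)\,w^p(x)\,dx\le C_1w(z).$$
By elliptic regularity, $P$ is smooth on $\Sigma$ with $\mathcal LP=w^p$.

The function $\tilde w=w-P/(2C_1)$ satisfies
$$w/2\le\tilde w\le w,\qquad\mathcal L\tilde w\le-\tilde w^p/(2C_1).$$
So $X=(\Sigma,\tilde w^{2/m}g_0)$ is complete, with scalar curvature bounded above by a negative constant. For $\phi=\mathrm{vol}_X$, the identity $\Sigma\to X$ is the required Smith map. ∎

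## 6. Proof of Theorem D

An affine $\phi$-plane is the image of a nonconstant Smith map from $\mathbb R^k$. So it suffices to show that a convex domain $\Omega$ containing no such plane is $R_\phi$-hyperbolic.

The domain $\Omega$ is the intersection of the sets $\{\ell>0\}$, over all affine functions $\ell$ that are positive on $\Omega$. Choose finitely many of them, $\ell_1,\dots,\ell_q$, whose differentials span the same space as the differentials of the whole family. Their common kernel $E$ satisfies $\Omega+E=\Omega$, so $E$ contains no $\phi$-plane. By compactness there is $c>0$ with
$$\sum_j\big|d\ell_j|_\xi\big|^2\ge c\quad\text{for every }\phi\text{-plane }\xi .$$

Put $H=\sum_j\sqrt{\ell_j}$. Let $f$ be a Smith map from the Poincaré ball into $\Omega$, and pull these functions back by $f$. We compute in the metric $\hat g=f^*g_X$ on $\{\lambda>0\}$. By minimality, each $\ell_j$ is harmonic and $\mathrm{Scal}_{\hat g}\le0$. Since $\ell_j\le H^2$,
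$$\Delta H=-\frac14\sum_j\ell_j^{-3/2}|\nabla\ell_j|^2\le-\frac c4H^{-3}.$$
The trace of (4), with base metric $\hat g$ and $\psi=H^2$, gives
$$\mathrm{Scal}(H^{-4}\hat g)=H^4\,\mathrm{Scal}_{\hat g}+4(k-1)H^3\Delta H-4(k-1)^2H^2|\nabla H|^2\le-(k-1)c .$$
Apply Proposition 2 to $\lambda/H^2$ with $S=4k(k-1)$. It gives $\lambda\le2\sqrt{k/c}\,H^2$. Hence
$$\mathcal K(v)\ge\frac{\sqrt{c/k}}{2H(p)^2}\,|v|\qquad(v\in T_p\Omega).$$
Since $H$ is continuous, $\Omega$ is $R_\phi$-hyperbolic. ∎

## References

* [Ba] T. Barth, *Convex domains and Kobayashi hyperbolicity*, Proc. Amer. Math. Soc. 79 (1980).
* [BIM] K. Broder, A. Iliashenko, J. Madnick, *Hyperbolicity and Schwarz lemmas in calibrated geometry*, arXiv:2507.16313.
* [C] E. Calabi, *Métriques kählériennes et fibrés holomorphes*, Ann. Sci. École Norm. Sup. 12 (1979).
* [DF] B. Drinovec Drnovšek, F. Forstnerič, *Hyperbolic domains in real Euclidean spaces*, Pure Appl. Math. Q. 19 (2023).
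* [G] A. Grigor'yan, *Analytic and geometric background of recurrence and non-explosion of the Brownian motion on Riemannian manifolds*, Bull. Amer. Math. Soc. 36 (1999).
* [GW] R. Greene, H. Wu, *Function Theory on Manifolds Which Possess a Pole*, Lecture Notes in Math. 699, Springer, 1979.
* [IKM] A. Iliashenko, S. Karigiannis, J. Madnick, *Montel's theorem and tautness in calibrated geometry*, arXiv:2606.31393.
* [IP] T. Ikonen, J. Pim, *A rescaling principle for quasiregular curves with applications to hyperbolicity*, arXiv:2607.09353.
* [K] A. Karakhanyan, *Singular Yamabe problem for scalar flat metrics on the sphere*, Manuscripta Math. (2024).
* [L] D. Labutin, *Wiener regularity for large solutions of nonlinear equations*, Ark. Mat. 41 (2003).
* [M] J. Milnor, *On deciding whether a surface is parabolic or hyperbolic*, Amer. Math. Monthly 84 (1977).
* [O] H. Omori, *Isometric immersions of Riemannian manifolds*, J. Math. Soc. Japan 19 (1967).
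* [PRS] S. Pigola, M. Rigoli, A. Setti, *Volume growth, "a priori" estimates, and geometric applications*, Geom. Funct. Anal. 13 (2003).
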